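\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}:}

\title{Simpler Deterministic Distributed Matching via a Tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two main results of Fischer [DISC'17] on
deterministic matching in the $\mathsf{LOCAL}$ model. For $n$-node graphs of
maximum degree $\Delta$, these are:
\begin{itemize}
\item a $(2+\eps)$-approximate maximum matching in
$O(\log^2\Delta\cdot\log\frac1\eps+\log^*n)$ rounds, and
\item a maximal matching in $O(\log^2\Delta\cdot\log n)$ rounds.
\end{itemize}
The proof dispenses with gradual rounding. It lists $\Delta^{O(1)}$ matchings,
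one of which is large, and merges them in a knockout tournament. Two matchings
are merged by a single rule: take the larger one on each short component of
their union, and the first one everywhere else. The argument works directly on
general graphs, and Linial's coloring is the only algorithm that it cites.
\end{abstract}

\section{Introduction and Related Work}

The setting is the $\mathsf{LOCAL}$ model \cite{Lin92}. The $n$ nodes of a graph
$G=(V,E)$ have distinct $O(\log n)$-bit identifiers and exchange messages of
unrestricted size with their neighbors in synchronous rounds. They know a
polynomial upper bound on $n$ and an upper bound $\Delta\ge2$ on the degrees.
Only $\log\Delta$ enters the running times, so a polynomial overestimate of the
maximum degree is good enough.

\subsection{Context: Gradual Rounding}

A large fractional matching is easy to find in this model, and random sampling
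turns it into a large matching. The difficulty is to do without the randomness.
Building on Ha\'n\'ckowiak, Karo\'nski, and Panconesi \cite{HKP01}, Fischer
\cite{Fis17} does so by rounding the values one power of two at a time.

Her proof first reduces to bipartite graphs. Each phase splits nodes to obtain
paths and cycles, orients long stretches of these consistently, and treats short
cycles, long components, and short paths by three separate rules. Two kinds of
loss are tracked over the phases. A maximal matching algorithm for bounded
degrees is then called twice, to finish the rounding and to undo the reduction.

\subsection{Results}

We prove the following two theorems, which are Theorems 1.1 and 1.2 of
\cite{Fis17}, with none of these ingredients. As usual, $\log\frac1\eps$ is read
as $1$ when $\eps>\frac12$.

\begin{theorem}\label{thm:approx}
For every $\eps>0$, a $(2+\eps)$-approximate maximum matching can be computed
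deterministically in $O(\log^2\Delta\cdot\log\frac1\eps+\log^*n)$ rounds.
\end{theorem}

\begin{theorem}\label{thm:maximal}
A maximal matching can be computed deterministically in
$O(\log^2\Delta\cdot\log n)$ rounds.
\end{theorem}

The complete proof is in Sections~\ref{sec:prelim} and~\ref{sec:main}. It runs
$\Delta^{O(1)}$ computations side by side, and so it uses the model's freedom to
send large messages. Fischer works in the same model, but remarks that her
algorithms need only $O(\log n)$-bit messages. Section~\ref{sec:ext} recovers
this extra property by a separate argument, on which the two theorems do not
depend. We do not revisit her results on weighted, almost maximal, or
$b$-matchings.

\subsection{Related Work, and Borrowed Ideas}

\step{Other proofs and faster algorithms}
Ahmadi, Kuhn, and Oshman \cite{AKO18} refine and generalize Fischer's rounding.
Faour et al.\ \cite{FGG23} reprove Theorem~\ref{thm:maximal} from a general
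theorem on gradual rounding for pairwise objectives. That theorem extends
\cite{GK21} and rests on weighted defective colorings and a changing potential
function. Our starting point, a sampling experiment with a pairwise analysis, is
the same as theirs. Lemmas~\ref{lem:merge} and~\ref{lem:tournament} take the
place of their rounding theorem.

Ghaffari and Grunau \cite{GG26} lower the dependence on $\Delta$ for approximate
matching to $\widetilde O(\log^{3/2}\Delta)$, by using the theorem of
\cite{FGG23} inside each phase of a path-based rounding. Bourreau and Brandt
\cite{BB26} avoid rounding altogether and obtain a constant approximation in
$O(\log n)$ rounds from local Hall-type subgraphs. Brandt, Latypov, and
Schneider \cite{BLS26} find a maximal matching in $O(\log n\cdot\log^2\log n)$
rounds, using precomputed preference lists and repeated halving along walks. The
last two bounds are better than Fischer's for large $\Delta$, but do not imply
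hers for small $\Delta$.

\step{What is borrowed}
The doubling procedure of Lemma~\ref{lem:frac} and the repetition in
Section~\ref{sec:wrap} are standard, and both appear in \cite{Fis17}. We include
their proofs. Trying all seeds of a pairwise independent sample space is the
classical derandomization method of Luby \cite{Lub86} and of Alon, Babai, and
Itai \cite{ABI86}. Taking the better of two matchings on each component of their
union is the merge operation of switch scheduling \cite{GPS03}, and randomized
pairwise merging of matchings underlies swap rounding \cite{CVZ11}. That long
augmenting paths can be ignored at little cost goes back to Hopcroft and Karp
\cite{HK73}; see \cite{LPP15} for distributed uses.

What is new here, as far as we know, is the observation that a tournament of
such truncated merges can replace the global choice of a best seed, and with it
the whole rounding procedure.

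\section{The Tournament, in a Nutshell}

Sampling a matching from a fractional matching needs a shared seed of only
$O(\log\Delta)$ bits. The nodes can try all seeds at once, and at least one of
the resulting matchings is large. They cannot tell which one, because size is a
global quantity.

They do not need to. The union of two matchings consists of alternating paths
and cycles. On a short one, the nodes can see which matching is larger. On a
long one, the choice hardly matters, since the two sizes differ by at most one.
There is also no symmetry to break, because every edge already knows which
matching it came from. Hence $O(\ell)$ rounds produce a matching that is as
large as the better of the two, up to a factor $1-1/\ell$. A knockout tournament
among all seeds has $O(\log\Delta)$ levels, so $\ell=O(\log\Delta)$ suffices.

\section{Preliminaries}\label{sec:prelim}

Two distinct edges are \emph{adjacent} if they share a node, and a
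\emph{matching} is a set of edges no two of which are adjacent. We write
$\mu(G)$ for the largest size of a matching in $G$. A matching $M$ is
\emph{$c$-approximate} if $|M|\ge\mu(G)/c$, and \emph{maximal} if every edge of
$G$ has a matched endpoint. A matching is given or computed when each node knows
its own edge in it, if any. For edge values $x_e\ge0$, the \emph{load} of a node
$v$ is $c_v=\sum_{e\ni v}x_e$. We write $\log$ for $\log_2$.

\begin{lemma}[Linial \cite{Lin92}]\label{lem:linial}
A proper node coloring with $O(\Delta^2)$ colors can be computed
deterministically in $O(\log^*n)$ rounds.
\end{lemma}

We apply this once, to the line graph of $G$. That graph has degrees below
$2\Delta$, and each of its rounds can be simulated in $O(1)$ rounds on $G$. Let
$p$ be the least prime that is at least $4\Delta$ and at least the size of the
palette. All nodes know $p$, and $p=O(\Delta^2)$ by Bertrand's postulate. We now
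have a coloring
\[
\chi\colon E\to\{0,\dots,p-1\}\qquad\text{with $\chi(e)\ne\chi(f)$ for adjacent
edges $e,f$.}
\]
The same $\Delta$, $p$, and $\chi$ serve for every subgraph of $G$.

\section{Approximate Maximum Matching}\label{sec:main}

\subsection{A Constant Approximation}

\begin{lemma}\label{lem:const}
Given $\chi$, a matching of size at least $\mu(G)/64$ can be computed
deterministically in $O(\log^2\Delta)$ rounds.
\end{lemma}

\step{Roadmap} Step 1 finds a large fractional matching. Step 2 derives from it
a list of $p^2$ matchings, one of which is large. Step 3 merges the list into a
single matching.

\step{Step 1, Fractional Matching} We double edge values while there is room.

\begin{lemma}\label{lem:frac}
In $O(\log p)$ rounds, one can compute positive integer multiples $x_e$ of $1/p$
such that all loads are at most $\frac14$ and $\sum_e x_e\ge\mu(G)/16$.
\end{lemma}

\begin{proof}
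Start with $x_e=1/p$ for all $e$. Then repeat the following
$\lceil\log p\rceil$ times: in parallel, double the value of every edge whose
endpoints both have load at most $\frac18$.

Initially all loads are at most $\Delta/p\le\frac14$. A load changes only when
it is at most $\frac18$, and then it at most doubles, so it never exceeds
$\frac14$. In particular, no edge is doubled every time, as its value would
reach $1$. Since loads never decrease, every edge ends up with an endpoint of
load above $\frac18$. A maximum matching thus contains at least $\mu(G)$ such
nodes, and $2\sum_ex_e=\sum_vc_v\ge\mu(G)/8$.
\end{proof}

\step{Step 2, Candidates} We sample from $x$ with every seed of a linear hash
function.

\begin{lemma}\label{lem:cand}
Given $\chi$ and these values $x_e$, one can compute in $O(1)$ rounds a list of
$p^2$ matchings, at least one of which has size at least $\mu(G)/32$.
\end{lemma}

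\begin{proof}
Say that a pair $(a,b)\in\{0,\dots,p-1\}^2$ \emph{marks} the edge $e$ if
\[
\big((a\,\chi(e)+b)\bmod p\big)<p\,x_e .
\]
Let $M_{a,b}$ be the set of edges that it marks and that have no adjacent edge
which it marks. This is a matching, and all $p^2$ of them are computed together
in $O(1)$ rounds.

For the analysis, choose $(a,b)$ uniformly at random. Then $e$ is marked with
probability $x_e$. If $f$ is adjacent to $e$, then $\chi(e)\neq\chi(f)$, so
$(a,b)\mapsto(a\chi(e)+b,\,a\chi(f)+b)$ is a bijection of $\mathbb F_p^2$. Hence
$e$ and $f$ are both marked with probability $x_ex_f$. For $e=\{u,v\}$, a union
bound gives
\[
\Pr[e\in M_{a,b}]\ \ge\ x_e-\sum_{f\text{ adjacent to }e}x_ex_f
\ \ge\ x_e(1-c_u-c_v)\ \ge\ \frac{x_e}2 .
\]
So the average size of the matchings is at least
$\frac12\sum_ex_e\ge\mu(G)/32$.
\end{proof}

\step{Step 3, Tournament} We first merge two matchings, and then many.

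\begin{lemma}[\textbf{Merging Lemma}]\label{lem:merge}
Given matchings $A,B$ and an integer $\ell\ge1$, one can compute in $O(\ell)$
rounds a matching of size at least $(1-\frac1\ell)\max\{|A|,|B|\}$.
\end{lemma}

\begin{proof}
View each connected component $K$ of $A\cup B$ as a set of edges, and apply the
following rule.
\begin{center}
\emph{If $|K|\le2\ell$ and $|B\cap K|>|A\cap K|$, output $B\cap K$. Otherwise,
output $A\cap K$.}
\end{center}
Exploring $K$ to distance $2\ell+1$ shows a node either all of $K$ or more than
$2\ell$ of its edges, so the rule takes $O(\ell)$ rounds. The output $C$ is a
matching because the components are node-disjoint. Clearly $|C|\ge|A|$.

If $|K|\le2\ell$, then $|C\cap K|\ge|B\cap K|$. If $|K|>2\ell$, then $K$ is a
path or cycle whose edges alternate between $A$ and $B$. In that case
$|B\cap K|\ge\ell$, and
\[
|C\cap K|=|A\cap K|\ \ge\ |B\cap K|-1\ \ge\ \Big(1-\frac1\ell\Big)|B\cap K| .
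\]
Summing over the components gives $|C|\ge(1-\frac1\ell)|B|$.
\end{proof}

\begin{lemma}\label{lem:tournament}
Given a list of at most $2^k$ matchings, for an integer $k\ge1$, one can compute
in $O(k^2)$ rounds a matching that is at least half as large as the largest of
them.
\end{lemma}

\begin{proof}
Pad the list to length $2^k$ with empty matchings. Group it into consecutive
pairs, and merge all pairs in parallel by Lemma~\ref{lem:merge} with $\ell=2k$.
This takes $O(k)$ rounds, halves the list, and retains at least a
$(1-\frac1{2k})$-fraction of the largest size. After $k$ such levels one
matching remains, and $(1-\frac1{2k})^k\ge\frac12$ by Bernoulli's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:const}]
Apply Lemma~\ref{lem:tournament} with $k=\lceil2\log p\rceil=O(\log\Delta)$ to
the matchings $M_{a,b}$ of Lemma~\ref{lem:cand}, listed in lexicographic order.
\end{proof}

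\subsection{Wrap-Up: Ratio \texorpdfstring{$2+\eps$}{2+eps}, and Maximality}
\label{sec:wrap}

\begin{proof}[Proof of Theorems~\ref{thm:approx} and~\ref{thm:maximal}]
Compute $\chi$ and put $G_0=G$. For $i=0,\dots,t-1$, find a matching $M_i$ of
$G_i$ by Lemma~\ref{lem:const}, and delete its endpoints from $G_i$ to obtain
$G_{i+1}$. This yields the matching $M=M_0\cup\dots\cup M_{t-1}$ in
$O(t\log^2\Delta+\log^*n)$ rounds.

Adding $M_i$ to any matching of $G_{i+1}$ gives a matching of $G_i$. Therefore
$\mu(G_{i+1})\le\mu(G_i)-|M_i|\le(1-\frac1{64})\mu(G_i)$, and so
\[
\mu(G_t)\le e^{-t/64}\mu(G).
\]

For Theorem~\ref{thm:approx}, take $t=\lceil64\ln(1+2/\eps)\rceil$. Each edge of
a maximum matching of $G$ contains one of the $2|M|$ matched nodes or lies in
$G_t$. Hence $\mu(G)\le2|M|+\frac{\eps}{2+\eps}\mu(G)$, which rearranges to
$\mu(G)\le(2+\eps)|M|$.

For Theorem~\ref{thm:maximal}, take $t=O(\log n)$ with $t\ge64\ln n$. Then
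$\mu(G_t)\le\mu(G)/n<1$. So $G_t$ has no edges, and $M$ is maximal.
\end{proof}

\section{Extension: Small Messages}\label{sec:ext}

Both theorems are now proved. If messages are limited to $O(\log n)$ bits, the
candidates of Step 2 cannot all be processed at once. For that model we record
a shortened form of Fischer's own argument. It halves integer weights, as in
Euler-partition algorithms \cite{Gab76}, and replaces her orientation routine
by a window-minimum rule like that of \cite{SWA03}.

We use two standard facts. On $G$ itself, the algorithm of
Lemma~\ref{lem:linial} sends only $O(\log n)$-bit messages. With such messages,
a proper $q$-coloring of the nodes of directed paths, where $q\le n^{O(1)}$,
can be reduced to a proper $3$-coloring in $O(\log^*q)$ rounds \cite{CV86}.
Using the next lemma in place of Lemma~\ref{lem:const} in
Section~\ref{sec:wrap} then gives both theorems with small messages.

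\begin{lemma}
Given a proper $O(\Delta^2)$-coloring of the nodes, a matching of size at least
$\mu(G)/96$ can be computed deterministically in $O(\log^2\Delta)$ rounds with
$O(\log n)$-bit messages.
\end{lemma}

\begin{proof}
Let $k=\lceil\log(4\Delta)\rceil$ and $\ell=8k$. Lemma~\ref{lem:frac} needs only
one-bit messages and the inequality $p\ge4\Delta$. Run it with $2^k$ in place of
$p$, and give each edge the integer weight $w_e=2^kx_e$. Direct each edge toward
its larger identifier. Split every node into a \emph{tail}, which holds its
outgoing edges, and a \emph{head}, which holds its incoming edges. In this
bipartite graph, all loads with respect to $w$ are at most $2^k$.

\step{Halving} Let $m$ be the number of edges of odd weight. Each tail or head
with $d$ such edges distributes them among $\lceil d/2\rceil$ uniquely named
copies of itself, one or two per copy. This gives a graph $H$ made of paths and
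even cycles. Below we find a matching $N$ of $H$ with $|N|\ge m/2-2m/\ell$ in
$O(\ell)$ rounds. Replace $w_e$ by $\lceil w_e/2\rceil$ if $e\in N$, and by
$\lfloor w_e/2\rfloor$ otherwise. A load $c$ becomes at most
$(c-d)/2+\lceil d/2\rceil=\lceil c/2\rceil$. The total weight $W\ge m$ becomes
$(W-m)/2+|N|\ge(1-\frac1{2k})W/2$.

After $k$ halvings, all loads are at most $1$ and the total weight is at least
$\frac12\sum_ex_e\ge\mu(G)/32$. In $G$, the edges of weight $1$ form
node-disjoint directed paths. Properly $3$-color their nodes. Edges whose
starting nodes have equal colors are not adjacent, so a greedy pass over the
three colors gives a maximal matching of the paths. It contains at least a third
of their edges.

\step{Finding $N$} By relaying one name per round in each direction, every node
of $H$ learns its neighborhood of radius $4\ell+1$ in $O(\ell)$ rounds. A
component with $s\le4\ell$ edges picks its lexicographically first maximum
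matching, which has at least $s/2$ edges.

In a component with $s>4\ell$ edges, each tail locates the head of least name
within distance $\ell$ and proposes to its neighbor in that direction. Each head
that receives a proposal accepts one. There are at least $s/2$ proposals.
Suppose a head $r$ receives two, and number the nearby positions so that $r$ is
at $0$. The minimum seen by the tail at $-1$ lies in $[0,\ell-1]$, and the
minimum seen by the tail at $1$ lies in $[1-\ell,0]$. Both tails see both
intervals, so the two minima coincide and equal $r$. Thus $r$ has the least name
among the heads within distance $\ell$ of it. Such heads are more than $\ell$
apart, so at most $s/\ell+1\le2s/\ell$ proposals are rejected.
\end{proof}

\begin{thebibliography}{FGG+23}

\bibitem[ABI86]{ABI86}
N.~Alon, L.~Babai, and A.~Itai.
A fast and simple randomized parallel algorithm for the maximal independent set
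problem. \emph{J. Algorithms}, 7(4):567--583, 1986.

\bibitem[AKO18]{AKO18}
M.~Ahmadi, F.~Kuhn, and R.~Oshman.
Distributed approximate maximum matching in the CONGEST model.
In \emph{DISC}, 2018.

\bibitem[BB26]{BB26}
Y.~Bourreau and S.~Brandt.
Logarithmic-time deterministic distributed maximum matching approximation.
arXiv:2612.31829.

\bibitem[BLS26]{BLS26}
S.~Brandt, R.~Latypov, and P.~Schneider.
Deterministic distributed maximal matching in nearly-logarithmic time.
arXiv:2612.43798.

\bibitem[CV86]{CV86}
R.~Cole and U.~Vishkin.
Deterministic coin tossing with applications to optimal parallel list ranking.
\emph{Information and Control}, 70(1):32--53, 1986.

\bibitem[CVZ11]{CVZ11}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Multi-budgeted matchings and matroid intersection via dependent rounding.
In \emph{SODA}, 2011.

\bibitem[FGG+23]{FGG23}
S.~Faour, M.~Ghaffari, C.~Grunau, F.~Kuhn, and V.~Rozho\v{n}.
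Local distributed rounding: Generalized to MIS, matching, set cover, and beyond.
In \emph{SODA}, 2023. arXiv:2209.11651.

\bibitem[Fis17]{Fis17}
M.~Fischer.
Improved deterministic distributed matching via rounding.
In \emph{DISC}, 2017. arXiv:1703.00900.

\bibitem[Gab76]{Gab76}
H.~N. Gabow.
Using Euler partitions to edge color bipartite multigraphs.
\emph{Int. J. Computer and Information Sciences}, 5(4):345--355, 1976.

\bibitem[GG26]{GG26}
M.~Ghaffari and C.~Grunau.
Faster deterministic distributed matching: Breaking the log-squared barrier.
arXiv:2612.31570.

\bibitem[GK21]{GK21}
M.~Ghaffari and F.~Kuhn.
Deterministic distributed vertex coloring: Simpler, faster, and without network
decomposition. In \emph{FOCS}, 2021.

\bibitem[GPS03]{GPS03}
P.~Giaccone, B.~Prabhakar, and D.~Shah.
Randomized scheduling algorithms for high-aggregate bandwidth switches.
\emph{IEEE J. Selected Areas in Communications}, 21(4):546--559, 2003.

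\bibitem[HK73]{HK73}
J.~E. Hopcroft and R.~M. Karp.
An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs.
\emph{SIAM J. Computing}, 2(4):225--231, 1973.

\bibitem[HKP01]{HKP01}
M.~Ha\'n\'ckowiak, M.~Karo\'nski, and A.~Panconesi.
On the distributed complexity of computing maximal matchings.
\emph{SIAM J. Discrete Mathematics}, 15(1):41--57, 2001.

\bibitem[Lin92]{Lin92}
N.~Linial.
Locality in distributed graph algorithms.
\emph{SIAM J. Computing}, 21(1):193--201, 1992.

\bibitem[LPP15]{LPP15}
Z.~Lotker, B.~Patt-Shamir, and S.~Pettie.
Improved distributed approximate matching.
\emph{J. ACM}, 62(5), 2015.

\bibitem[Lub86]{Lub86}
M.~Luby.
A simple parallel algorithm for the maximal independent set problem.
\emph{SIAM J. Computing}, 15(4):1036--1053, 1986.

\bibitem[SWA03]{SWA03}
S.~Schleimer, D.~S. Wilkerson, and A.~Aiken.
Winnowing: Local algorithms for document fingerprinting.
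In \emph{SIGMOD}, 2003.

\end{thebibliography}

\end{document}
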